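# Pluralistic Leaderboards with Optimal Stability and Optimally Few Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghtalab, Procaccia, Shao, Wang and Yang find a $(16+\varepsilon)$-stable committee of $k$ out of $m$ models, and a $(64+\varepsilon)$-stable ranking, from $O(k\log m)$ pairwise comparisons per user. We show that the best factors achievable with full information can be matched, up to $\varepsilon$, with $O(\sqrt k+k/\log n)$ comparisons from each of $n\ge \mathrm{poly}(m)$ users. We prove that this many comparisons are necessary for any constant factor. We also show that every population has a $14.7$-stable ranking; previous results give $19.65$, even with full information. Finally, we find a $6.2$-stable committee in polynomial time, improving on $11.6$.

## 1. Setting and results

There are $m$ candidates. A user $v$ is a strict order on them, drawn from an unknown distribution $D$. Write $a\succ_v S$ if $v$ strictly prefers $a$ to every member of $S$. This is false if $a\in S$ and true if $S=\emptyset$. Put
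$$L_D(S)=\max_a\ \Pr_{v\sim D}[a\succ_v S].$$
Adding candidates to $S$ never increases $L_D(S)$.

A committee with $k$ seats is a set $S$ with $|S|\le k$. It is **$\gamma$-stable** if $L_D(S)\le\gamma/k$. For a list $\pi$, let $\pi_{\le j}$ be the set of its first $j$ entries, or all its entries if it is shorter. A ranking $\pi$ is **$\gamma$-stable up to $k$** if $L_D(\pi_{\le j})\le\gamma/j$ for all $j\le k$. We omit "up to $k$" when $k=m$.

An **$(n,d)$-mechanism** samples at most $n$ users and asks each at most $d$ adaptively chosen pairwise comparisons.

Let $\gamma_c$ be the least constant such that a $\gamma_c$-stable committee exists for all $m,D,k$. Define $\gamma_r$ likewise for rankings. No mechanism can guarantee smaller constants, even if it knows $D$.

### Previous results

The main theorem of Haghtalab et al. [1] gives a $(16+O(\varepsilon))$-stable committee with probability $1-\delta$, using
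$$n=\mathrm{poly}(m,1/\varepsilon,\log(1/\delta)),\qquad d=O\big(k\varepsilon^{-2}\log(m/(\varepsilon\delta))\big).$$
Their doubling reduction from committees to rankings loses a factor $4$. I know of no better result in this query model.

With full information, the following is known.

- Jiang, Munagala and Wang [2] proved $2\le\gamma_c\le16$. Charikar et al. [3] improved the upper bound to $9.8217$.
- The best bound is $\gamma_c\le4.9108\ldots$, from the method of Song, Nguyen and Lin [4]. See [5, Section 3], and [6] for a full proof.
- Combining this with [1] gives $\gamma_r\le19.65$, the best ranking bound I know of.
- The best polynomial-time committee factor I know of is $11.6$, due to Song and Nguyen [7].

### New results

**Theorem 1 (optimal factors).** Let $1\le k\le m$, $\varepsilon,\delta\in(0,1/2]$ and $1\le\rho\le\sqrt k$. There are $(n,d)$-mechanisms with
$$d=O\Big(\frac{k}{\rho}\log\frac1\varepsilon\Big),\qquad n=(1/\varepsilon)^{O(\rho)}\,\mathrm{poly}(m,\log(1/\delta))$$
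that output, with probability at least $1-\delta$,

(a) a $(\gamma_c+\varepsilon)$-stable committee with $k$ seats;

(b) a ranking that is $(\gamma_r+\varepsilon)$-stable up to $k$.

Both guarantees can also be achieved with $d=k$ and $n=\mathrm{poly}(m,1/\varepsilon,\log(1/\delta))$.

**Theorem 2 (matching lower bound).** Let $m\ge2k$ and $n,d\ge1$. Suppose an $(n,d)$-mechanism outputs a $\gamma$-stable committee with $k$ seats with probability at least $2/3$ for every $D$. Then
$$\gamma\ \ge\ \frac{k}{12\,d\,\min\{d+1,\ \lceil\log_4 n\rceil+3\}}.$$

Taking $\rho=\min\{\sqrt k,\Theta(\log n)\}$ in Theorem 1 determines the comparison complexity.

**Corollary.** Fix $\gamma>\gamma_c$. There is a constant $c$ such that, for $m\ge2k$ and $n\ge m^c$, the number of comparisons per user needed to find a $\gamma$-stable committee with probability $2/3$ is
$$\Theta\big(\sqrt k+k/\log n\big).$$
For fixed $\gamma>\gamma_r$, the same holds for rankings that are stable up to $k$.

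**Theorem 3 (better rankings exist).** We have $\gamma_r\le14.7$. Moreover, $\gamma_r\le3.54\,\gamma_c$.

**Theorem 4 (polynomial time).** A mechanism with $d\le101k$, using $\mathrm{poly}(m,\log(1/\delta))$ users and time, outputs a $6.2$-stable committee with probability at least $1-\delta$. The same resources give a ranking that is $24.8$-stable up to $k$.

For fixed $\varepsilon$ and $\delta$, the results compare as follows.

| | Committee | Ranking | Comparisons per user |
|---|---|---|---|
| Haghtalab et al. [1] | $16+\varepsilon$ | $64+\varepsilon$ | $O(k\log m)$ |
| Existence: [4–6] with doubling | $4.911$ | $19.65$ | full rankings |
| Polynomial time: [7] with doubling | $11.6$ | $46.4$ | full rankings |
| **Theorems 1–3** | $\gamma_c+\varepsilon\le4.911+\varepsilon$ | $\gamma_r+\varepsilon\le14.7+\varepsilon$ | $\Theta(\sqrt k+k/\log n)$ |
| **Theorem 4** (polynomial time) | $6.2$ | $24.8$ | $O(k)$ |

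Like the main theorem of [1], Theorem 1 bounds only users and comparisons. Its mechanism is not computationally efficient, which is why we also prove Theorem 4. We do not improve the existence bound on $\gamma_c$, but any future improvement passes through Theorems 1 and 3 automatically.

## 2. Preliminaries

For a distribution $p$ on candidates, let $r_v(a;p)=p(\{c:c\succeq_v a\})$. We use two results on elections.

**Fact A** ([4–6]). $\gamma_c\le4.911$.

**Fact B** ([4], in the form of [5, Lemma 1]). For every $D$ and $\beta\in(0,1)$ there is a distribution $p$ on candidates such that $\Pr_v[r_v(a;p)<\beta]\le\beta$ for all $a$.

It is convenient to allow weighted users and real committee sizes.

**Lemma 5.** For every weight function $w\ge0$ on users and every real $K>0$, there is a set $S$ with $|S|\le K$ such that
$$\mathbb E\big[w\,\mathbf 1[a\succ_v S]\big]\le\gamma_c\,\mathbb E[w]/K\qquad\text{for all }a.$$

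*Proof.* By reweighting $D$, we may assume $w=1$. Let $j=\lfloor K\rfloor$ and $\alpha=\min_{|S|\le j}L_D(S)$.

Take $T\ge2$ disjoint, equally likely copies of the election, where each user ranks the candidates of her own copy first. A committee with $T(j+1)-1$ seats has at most $j$ members in some copy. Hence some candidate beats it with probability at least $\alpha/T$, and so $\alpha/T\le\gamma_c/(T(j+1)-1)$. Letting $T\to\infty$ gives $\alpha\le\gamma_c/(j+1)\le\gamma_c/K$. ∎

## 3. Better rankings: proof of Theorem 3

The doubling reduction concatenates independently chosen committees, and gets nothing from a block until it is complete. We instead choose the blocks **from last to first**. Each block gives extra weight to the users whom the following block is slow to serve. An unfinished block and the list before it then share the work.

### 3.1 Stacking blocks

Fix $M\ge1$, constants $0<B\le A$, and a continuous function $u:[0,1]\to[0,\infty)$. Call a weight function $w$ *admissible* if $w\ge1$ and $\mathbb E[w]\le M$.

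A **block** for $(w,K)$ is a list $X$ of length at most $K$, together with sets of users $R_s$ for $0\le s\le1$ that shrink as $s$ grows, such that for all $a$ and $s$:

- **(B1)** $\mathbb E\big[w\,\mathbf 1[a\succ_v X]\big]\le MA/K$;
- **(B2)** $\Pr\big[v\notin R_s\text{ and }a\succ_v X_{\le\lceil sK\rceil}\big]\le MB/K$;
- **(B3)** $\Pr[v\in R_s]\le u(s)$.

Think of $R_s$ as the users not yet served after a fraction $s$ of the block. Lists may contain repetitions.

**Lemma 6.** Suppose a block exists for every $D$, every admissible $w$ and every real $K>A$. Let $\lambda>1$, $z=1/(\lambda-1)$ and $\Gamma>B(1+z)$. Define
$$H(s)=\frac{(\lambda A-B)(s+z)}{\Gamma-B(s+z)},\qquad s_0=\frac{\Gamma}{\lambda A}-z .$$
If $0\le s_0\le1$ and
$$\int_{s_0}^1u(s)H'(s)\,ds\le M-1,\tag{1}$$
then $\gamma_r\le M\Gamma$.

*Proof.* Note that $H$ is increasing, $H(s_0)=1$, and $1+z=\lambda z$. We claim that for every real $K>0$ and every admissible $w$ there is a list $\pi$ of length at most $(1+z)K$ such that

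(i) $\mathbb E\big[w\,\mathbf 1[a\succ_v\pi]\big]\le MA/K$ for all $a$;

(ii) $L_D(\pi_{\le j})\le M\Gamma/j$ for all integers $1\le j\le(1+z)K$.

If $K\le A$, the empty list works. Indeed, (i) is immediate, and (ii) holds because $s_0\ge0$ gives $j\le\lambda zA\le\Gamma$.

Now let $K>A$ and assume inductively that the claim holds for $K/\lambda$. Take a block $X,(R_s)$ for $(w,K)$, and set
$$w'(v)=1+\int_{s_0}^1\mathbf 1[v\in R_s]\,H'(s)\,ds .$$
By (B3) and (1), $w'$ is admissible. Since the sets $R_s$ are nested,
$$w'(v)\ge H(s)\qquad\text{whenever }s\ge s_0\text{ and }v\in R_s.\tag{2}$$
Apply the claim to $(w',K/\lambda)$. This gives a list $\pi'$ of length at most $zK$ with
$$\mathbb E\big[w'\,\mathbf 1[a\succ_v\pi']\big]\le M\lambda A/K\qquad\text{for all }a.\tag{3}$$

Let $\pi$ be $\pi'$ followed by $X$. Then (i) follows from (B1). For $j\le zK$, (ii) follows from the induction hypothesis.

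It remains to treat $j=(z+s)K$ with $0<s\le1$. The prefix $\pi_{\le j}$ contains both $\pi'$ and $X_{\le\lceil sK\rceil}$. If $s\le s_0$, then (3) gives
$$L_D(\pi_{\le j})\le \frac{M\lambda A}{K}=\frac{M\Gamma}{(z+s_0)K}\le \frac{M\Gamma}{j}.$$
If $s>s_0$, then for every $a$ and $v$,
$$\mathbf 1[a\succ_v\pi_{\le j}]\le\frac{w'(v)}{H(s)}\mathbf 1[a\succ_v\pi']+\Big(1-\frac1{H(s)}\Big)\mathbf 1\big[v\notin R_s,\ a\succ_vX_{\le\lceil sK\rceil}\big].$$
For $v\in R_s$ this follows from (2), and for $v\notin R_s$ it follows from $w'\ge1$. Taking expectations and using (3) and (B2),
$$L_D(\pi_{\le j})\le\frac MK\Big(B+\frac{\lambda A-B}{H(s)}\Big)=\frac{M\Gamma}{(s+z)K}=\frac{M\Gamma}{j}.$$
This proves the claim.

Finally, take $w=1$ and $K=m$. Delete repeated entries and append any missing candidates. These operations can only enlarge each set $\pi_{\le j}$, so the resulting ranking is $M\Gamma$-stable. ∎

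### 3.2 Proof that $\gamma_r\le3.54\,\gamma_c$

Take $A=B=\gamma_c$, $M=1.154$ and $u(s)=1-s$. Given $w$ and $K>A$, let $X$ be the set from Lemma 5. It is nonempty because $K>\gamma_c$, and it satisfies (B1).

Order the members of $X$ by decreasing $D$-probability of being the user's favorite in $X$. Let $R_s$ be the set of users whose favorite in $X$ is not in $X_{\le\lceil sK\rceil}$. The ordering gives (B3). If $v\notin R_s$ and $a\succ_vX_{\le\lceil sK\rceil}$, then $a\succ_vX$. So (B2) follows from (B1) and $w\ge1$.

Take $\lambda=7/3$ and $\Gamma=\frac{49}{16}\gamma_c$. Then $z=3/4$, $s_0=9/16$ and $H'(s)=\frac{49}{12}\big(\frac{37}{16}-s\big)^{-2}$. The integral in (1) equals
$$\tfrac{49}{12}\big(\ln\tfrac43-\tfrac14\big)<0.154 .$$
Lemma 6 gives $\gamma_r\le1.154\cdot\frac{49}{16}\gamma_c<3.54\,\gamma_c$. ∎

### 3.3 Proof that $\gamma_r\le14.7$

Take $A=5.024$, $B=4$, $M=1.225$ and $u(s)=Me^{-4\min\{s,2/3\}}$.

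**The block.** Given $w$ and $K>A$, put $\beta=4/K$. Fact B, applied to $D$ reweighted by $w$, gives $p$ with
$$\mathbb E\big[w\,\mathbf 1[r_v(a;p)<\beta]\big]\le4M/K\qquad\text{for all }a.\tag{4}$$
Say that $c$ *covers* $v$ if the candidates that $v$ strictly prefers to $c$ have $p$-mass less than $\beta$. The candidates covering $v$ have total $p$-mass at least $\beta$. Also, if $c$ covers $v$ and $a\succ_vc$, then $r_v(a;p)<\beta$.

Choose $b=\lfloor2K/3\rfloor$ candidates one at a time, each covering as much of the uncovered weight as possible. By averaging over $p$, the uncovered weight after $i$ choices is at most $M(1-\beta)^i$. We have
$$-\ln(1-\beta)\ge\frac{\beta}{1-\beta/2}=\frac4{K-2}\qquad\text{and}\qquad b\ge\tfrac23(K-2).$$
So the final uncovered weight is at most $Me^{-8/3}$.

Complete $X$ by appending the set from Lemma 5 for size $K/3$ and weight $w\cdot\mathbf 1[v\text{ is uncovered}]$. By (4) and Fact A,
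$$\mathbb E\big[w\,\mathbf 1[a\succ_vX]\big]\le\frac MK\big(4+3\cdot4.911\,e^{-8/3}\big)\le\frac{5.024\,M}K .$$
This is (B1).

Let $R_s$ be the set of users not covered by the first $\min\{\lceil sK\rceil,b\}$ entries. Since $w\ge1$, (B2) follows from (4), and (B3) follows from the bounds on uncovered weight.

**The integral.** Take $\lambda=5/2$ and $\Gamma=12$. Then $z=2/3$, $s_0=0.2887\ldots>2/7$, and
$$H(s)=\frac{2.14\,(s+2/3)}{7/3-s},\qquad H'(s)=\frac{6.42}{(7/3-s)^2}.$$
The function $e^{-4s}H'(s)$ is log-convex, hence convex. Its values at $2/7$, $10/21$ and $2/3$ are less than $0.489$, $0.278$ and $0.161$, respectively. The trapezoid rule overestimates the integral of a convex function, so
$$\int_{s_0}^{2/3}e^{-4s}H'(s)\,ds\le\tfrac2{21}(0.489+2\cdot0.278+0.161)<0.115 .$$
Also $e^{-8/3}\big(H(1)-H(2/3)\big)=e^{-8/3}(2.675-1.712)<0.067$.

The integral in (1) is therefore less than $0.182M<0.225=M-1$. Lemma 6 gives $\gamma_r\le1.225\cdot12=14.7$. ∎

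## 4. The optimal mechanism: proof of Theorem 1

We first build tests that certify stability with few comparisons. We then use failed tests to refine a hypothesis about the population, until a solution for the hypothesis passes on the real users.

### 4.1 Testing a candidate against a set

A *$(d,V)$-estimator* for a function $F$ on users is a randomized procedure that asks a user $v$ at most $d$ comparisons and returns a number in $[-V,V]$ with mean $F(v)$.

The next lemma uses the Chebyshev approximation of AND [8]. Applying it to groups of inputs, to trade degree against coefficient size, is a standard device; see for example [9].

**Lemma 7.** Fix a set $S$, a candidate $a$, $\eta\in(0,1/2]$ and a real $r>0$. There is a function $F$ on users with $F(v)=1$ if $a\succ_vS$, and $0\le F(v)\le\eta$ otherwise, that has a $(d,V)$-estimator with
$$d=O\big((|S|/r+r)\log(1/\eta)\big),\qquad V=(1/\eta)^{O(r)}.$$

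*Proof.* If $r<1$, $S=\emptyset$ or $a\in S$, evaluate $\mathbf 1[a\succ_vS]$ exactly. The last two cases need no comparisons.

Otherwise put $\ell=\lceil|S|/r^2\rceil$ and $\kappa=1+r^{-2}\le2$. A *trial* draws $\ell$ members of $S$ uniformly with replacement, and succeeds if $v$ prefers $a$ to all of them. Let $x_v$ be its success probability. If $a\succ_vS$, then $x_v=1$. Otherwise
$$x_v\le(1-1/|S|)^\ell\le e^{-1/r^2}\le1/\kappa.$$

Let $q=\lceil r\log_2(2/\eta)\rceil$, let $T_q$ be the Chebyshev polynomial of degree $q$, and set
$$P(x)=\big(T_q(\kappa x)/T_q(\kappa)\big)^2=\sum_{i=0}^{2q}c_ix^i,\qquad F(v)=P(x_v).$$
We have $|T_q|\le1$ on $[0,1]$, and
$$T_q(\kappa)\ge\tfrac12\big(\kappa+\sqrt{\kappa^2-1}\big)^q\ge\tfrac12(1+1/r)^q\ge\tfrac12\,2^{q/r}\ge1/\eta .$$
So $F$ has the required values.

By the recurrence $T_{i+1}=2xT_i-T_{i-1}$, the absolute values of the coefficients of $T_q$ sum to at most $3^q$. Hence $\sum_i|c_i|\le36^q$.

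Run $2q$ independent trials, with success indicators $Z_1,\dots,Z_{2q}$, and return $\sum_ic_iZ_1\cdots Z_i$. This has mean $P(x_v)$ and absolute value at most $36^q$. It uses $2q\ell$ comparisons. ∎

### 4.2 Chain tests

Using Lemma 7 directly would require $\eta\approx\varepsilon/k$, which loses a factor $\log k$. We avoid this loss by multiplying tests at several scales.

For $1\le j\le k$, a *$j$-chain* is a sequence of sets $S_0,\dots,S_I$, where $I=\lfloor\log_2j\rfloor$ and $|S_i|\le j2^{-i}$. Put $S_{I+1}=\emptyset$ and fix $\eta=\varepsilon^2/3200$.

Given a chain and a candidate $a$, let $F_i$ be the function from Lemma 7 for $S_i$, with parameters $\eta_i=\eta4^{-i}$ and $r_i=\rho2^{-i/2}$. We call $\Phi=\prod_{i=0}^IF_i$ a *test of scale $j$*. It takes values in $[0,1]$.

Run the estimators for the $F_i$ independently on one user and multiply the results. Since $\rho\le k/\rho$, this is a $(d,V)$-estimator for $\Phi$ with
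$$d=O\Big(\sum_{i\ge0}\frac k\rho\,2^{-i/2}\big(i+\log\tfrac1\eta\big)\Big)=O\Big(\frac k\rho\log\frac1\varepsilon\Big),$$
$$\log V=O\Big(\sum_{i\ge0}\rho\,2^{-i/2}\big(i+\log\tfrac1\eta\big)\Big)=O\Big(\rho\log\frac1\varepsilon\Big).$$

For every user,
$$\mathbf 1\Big[a\succ_v\bigcup_iS_i\Big]\ \le\ \Phi(v)\ \le\ \mathbf 1[a\succ_vS_0]+\sum_{i=0}^I\eta_i\,\mathbf 1[a\succ_vS_{i+1}].\tag{5}$$
The first inequality is clear. For the second, suppose $a\succ_vS_0$ fails, and let $i$ be the largest index for which $a\succ_vS_i$ fails. Then $\Phi(v)\le\eta_i$ and $a\succ_vS_{i+1}$.

Suppose a population $Q$ satisfies $L_Q(S_i)\le\Lambda2^i/j$ for $1\le i\le I$, where $\Lambda\ge1$. The same bound holds for $i=I+1$, since $2^{I+1}>j$. So (5) gives
$$\mathbb E_Q\Phi\le L_Q(S_0)+4\Lambda\eta/j.\tag{6}$$

A **proposal** consists of an output and at most $mk$ tests, as follows.

- In case (a), let $\gamma=\gamma_c$. A proposal is given by a $k$-chain with $\sum_i|S_i|\le k$. Its output is $\bigcup_iS_i$. It has one test for each $a$.
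- In case (b), let $\gamma=\gamma_r$. A proposal is given by a ranking $\pi$, which is its output. It has one test for each $a$ and each $j\le k$, from the chain $S_i=\pi_{\le\lfloor j2^{-i}\rfloor}$.

By (5), the output meets the guarantee of Theorem 1 whenever each of its tests, of scale $j$, satisfies
$$\mathbb E_D\Phi\le(\gamma+\varepsilon)/j.\tag{7}$$

**Lemma 8.** For every population $Q$ there is a proposal each of whose tests, of scale $j$, satisfies $\mathbb E_Q\Phi\le(\gamma+\varepsilon/2)/j$.

*Proof.* (a) Let $\theta=\varepsilon/40$. Apply Lemma 5 to $Q$, with size $(1-\theta)k$ to obtain $S_0$ and with size $\theta k2^{-i}$ to obtain $S_i$ for $1\le i\le I$. The sizes sum to at most $k$. Since $\gamma_c\le5$, we have $L_Q(S_0)\le(\gamma_c+\varepsilon/4)/k$. Inequality (6) applies with $\Lambda=5/\theta$, for which $4\Lambda\eta=\varepsilon/4$.

(b) Take a $\gamma_r$-stable ranking for $Q$. We have $\lfloor j2^{-i}\rfloor\ge j2^{-i-1}$ for $i\le I$, and $\gamma_r\le15$ by Theorem 3. So (6) applies with $\Lambda=30$, and $120\eta\le\varepsilon/2$. ∎

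### 4.3 Finding a proposal that passes

We use multiplicative weights on a hypothesis distribution, as in Hardt and Rothblum [10]. Put
$$\tau=\frac{\varepsilon}{8k},\qquad T=\Big\lfloor\frac{\ln(m!)}{8\tau^2}\Big\rfloor+1 .$$
Start with $Q$ uniform on all $m!$ orders, and repeat the following at most $T$ times.

1. Find a proposal satisfying Lemma 8 for $Q$, by exhaustive search. This needs no queries.
2. For each of its tests $\Phi$, estimate $\mathbb E_D\Phi$ to within $\tau$ by averaging the estimator over fresh users.
3. If each test, of scale $j$, has estimate at most $(\gamma+\varepsilon)/j-\tau$, return the proposal's output.
4. Otherwise choose a violating test $\Phi$, and replace $Q$ by $Q'(v)\propto Q(v)e^{8\tau\Phi(v)}$.

By Hoeffding's inequality, $O(V^2\tau^{-2}\log(mkT/\delta))$ users per test make all estimates accurate with probability at least $1-\delta$. The total number of users is $V^2\,\mathrm{poly}(m,1/\varepsilon,\log(1/\delta))$, as claimed. Each user takes part in only one test.

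Assume all estimates are accurate. Any output returned in step 3 then satisfies (7). The test chosen in step 4 satisfies
$$\mathbb E_D\Phi-\mathbb E_Q\Phi\ge\frac{\varepsilon}{2j}-2\tau\ge2\tau .$$
Since $0\le\Phi\le1$, Hoeffding's lemma gives $\ln\mathbb E_Qe^{8\tau\Phi}\le8\tau\,\mathbb E_Q\Phi+8\tau^2$. Therefore
$$\mathrm{KL}(D\|Q')-\mathrm{KL}(D\|Q)=-8\tau\,\mathbb E_D\Phi+\ln\mathbb E_Qe^{8\tau\Phi}\le-8\tau^2 .$$
The divergence starts at no more than $\ln(m!)$ and is never negative. So step 4 occurs fewer than $T$ times, and the mechanism returns an output.

For the variant with $d=k$, replace each $\Phi$ by $\mathbf 1[a\succ_v\bigcup_iS_i]$. This function also satisfies (5), and it can be evaluated with at most $k$ comparisons and $V=1$. ∎

## 5. The lower bound: proof of Theorem 2

We hide one candidate that many users rank first. Halpern, Hossain and Tucker-Foltz [11] used indistinguishable profiles to show that plurality winners cannot be found from small queries. Our quantitative bound uses moment matching, as in lower bounds for estimating unseen mass [12].

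We need Gauss–Radau quadrature [13, 25.4.31]: for each $q\ge2$, there is a probability measure on $[0,1]$ with an atom of mass $1/q^2$ at $0$ that integrates every polynomial of degree at most $2q-2$ exactly as the uniform measure does.

Put
$$N=2d,\qquad q=\min\{d+1,\lceil\log_4n\rceil+3\},\qquad y=\frac q{6N}\le1 .$$
Obtain a probability measure $\mu$ from the uniform measure on $[0,1]$ by replacing its part on $[0,y]$ with the rescaled Radau measure of total mass $y$. Then
$$\mu(\{0\})=\frac y{q^2}=\frac1{12dq}.$$

**Claim.** The laws of $J\sim\mathrm{Bin}(N,x)$ for $x\sim\mu$ and for uniform $x$ are within total variation distance $1/(16n)$.

*Proof.* Fix $E\subseteq\{0,\dots,N\}$ and let $P(x)=\Pr[\mathrm{Bin}(N,x)\in E]$. This is a polynomial of degree at most $N$. If $q=d+1$, its integrals under the two measures are equal.

Otherwise $q=\lceil\log_4n\rceil+3$. Put $j=2q-1$, so that $q\le j\le N$. The derivative $P^{(j)}$ is $N!/(N-j)!$ times an average of $j$-th finite differences of $\mathbf 1_E$. Hence $|P^{(j)}|\le(2N)^j$ on $[0,1]$.

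On $[0,y]$, the Taylor polynomial of degree $2q-2$ at $y/2$ therefore approximates $P$ to within
$$\frac{(Ny)^j}{j!}\le\Big(\frac{eq}{6j}\Big)^j\le2^{-j}.$$
The two measures agree outside $[0,y]$ and integrate the Taylor polynomial equally on $[0,y]$. So their integrals of $P$ differ by at most $2\cdot2^{-j}=4^{1-q}\le1/(16n)$. ∎

In the population $D_0$, a user gives the candidates independent uniform scores in $[0,1]$ and prefers lower scores. The population $D_a$ is the same, except that candidate $a$'s score has law $\mu$.

Under $D_0$, some candidate $a$ belongs to the mechanism's output with probability at most $k/m\le1/2$. Fix this $a$.

The queries to one user involve at most $N$ candidates other than $a$. Under either population, we can therefore simulate a user as follows. Draw $a$'s score and $N$ independent uniform scores. Assign the latter to the other candidates in the order in which they first appear in this user's queries.

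All answers are determined by the relative order of these $N+1$ scores. That order is determined by the number $J$ of uniform scores below $a$'s score, together with an independent uniformly random permutation of the $N$ uniform scores. Thus the mechanism's output is the same randomized function of the $n$ users' values of $J$ under both populations. This holds even if queries to different users are interleaved.

By the Claim, the output under $D_a$ contains $a$ with probability at most $1/2+1/16<2/3$. Hence, with positive probability, it is $\gamma$-stable and omits $a$. But under $D_a$ a user ranks $a$ first with probability at least $\mu(\{0\})$. So $\gamma/k\ge1/(12dq)$. ∎

## 6. Polynomial time: proof of Theorem 4

We follow the recursive scheme of [2], use a convex function of rank as in [3], and compute lotteries by multiplicative weights as in [14]. The improvement comes from using a hinge function and passing only a fraction of each user's weight to the next stage.

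### 6.1 Three inequalities

Fix an integer $b\ge1$. Put $N=100b$ and $h(x)=(370-x)_+/260$, and define
$$g(x)=\mathbb E\,h(\mathrm{Bin}(N,x))\in[0,2],\qquad f(x)=\mathbb E\,\big(1-h(\mathrm{Bin}(N,x))\big)_+\in[0,1].$$
The function $g$ is the Bernstein polynomial of a convex nonincreasing sequence, so it is convex and nonincreasing. Also $f+g\ge1$.

For a nonempty set $X$, let $t_v(X;p)=p(\{c:c\succ_vX\})$.

**Lemma 9.** For every user $v$ and every distribution $p$ on candidates:

(i) $\sum_ap(a)\,g(r_v(a;p))\le2.64/b$.

(ii) If $X$ consists of $b$ independent samples from $p$, then $\mathbb E_Xf(t_v(X;p))\le0.1191$.

(iii) If $a\succ_vX$, then $g(r_v(a;p))+f(t_v(X;p))\ge1$.

*Proof.* (i) Draw $a$ and $N$ further samples from $p$, and break ties between equal samples at random. The number of samples above $a$ is then uniform on $\{0,\dots,N\}$. The number weakly preferred to $a$ is at least as large. Since $h$ is nonincreasing, the sum is at most
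$$\frac1{N+1}\sum_{j\ge0}h(j)\le\frac{370\cdot371}{520\cdot100b}<\frac{2.64}b .$$

(ii) Draw $N$ further samples, and let $J$ count those strictly preferred to all of $X$. Break ties at random. If $J\ge j$, then the best $j$ of all $N+b$ samples are among the $N$ further ones. So $\Pr[J\ge j]\le(N/(N+b))^j=1.01^{-j}$. Since $(1-h(J))_+=\frac1{260}\sum_{j=111}^{370}\mathbf 1[J\ge j]$, the expectation is at most
$$\tfrac{100}{260}\big(1.01^{-110}-1.01^{-370}\big)<0.1191 .$$

(iii) Here $r_v(a;p)\le t_v(X;p)$. The claim follows because $g$ is nonincreasing and $f+g\ge1$. ∎

### 6.2 The algorithm

Let $\xi=1/(200k^2)$. A stage receives a weight function $w$ with values in $[0,1]$ and an integer budget $K$. Initially $w=1$ and $K=k$. Write $W=\mathbb E[w]$. Set $b=K$ if $K\le29$, and $b=\lceil0.64K\rceil$ otherwise.

**Step 1: find a lottery.** Let $G(a;p)=\mathbb E_v[w(v)\,g(r_v(a;p))]$. Run the Hedge algorithm [15] over the candidates. When it plays $p_i$, give it as gains estimates of the values $G(a;p_i)$, accurate to within $\xi/4$.

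After $O(\xi^{-2}\log(2m))$ rounds, its average regret is at most $\xi/2$. Let $p$ be the average of the $p_i$. Since $r_v(a;\cdot)$ is linear, $G(a;\cdot)$ is convex. By Lemma 9(i), for every $a$,
$$G(a;p)\le\operatorname{avg}_iG(a;p_i)\le\operatorname{avg}_i\sum_cp_i(c)G(c;p_i)+\xi\le\frac{2.64\,W}b+\xi.\tag{8}$$

**Step 2: round it.** For a set $X$, put $w_X(v)=w(v)f(t_v(X;p))$. Let $X$ consist of $b$ samples from $p$. By Lemma 9(ii) and Markov's inequality, $\mathbb E_v[w_X]\le0.1191W+\xi/2$ with probability $\Omega(\xi)$.

Draw $O(\xi^{-1}\log(k/\delta))$ such sets, estimate each $\mathbb E_v[w_X]$ to within $\xi/4$, and keep the set $X$ with the smallest estimate. If the estimates are accurate, then except with probability $\delta/(2k)$,
$$\mathbb E_v[w_X]\le0.1191\,W+\xi.\tag{9}$$

**Step 3: recurse.** Return $X\cup X'$, where $X'$ is the output of the stage $(w_X,K-b)$. If $b=K$, take $X'=\emptyset$.

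### 6.3 Analysis

**Stability.** Assume (8) and (9) hold in every stage. We show by induction on $K$ that, for all $a$,
$$\mathbb E\big[w\,\mathbf 1[a\succ_vX\cup X']\big]\le6.19\,W/K+2K\xi.\tag{10}$$
By Lemma 9(iii), the left side is at most $G(a;p)+\mathbb E\big[w_X\,\mathbf 1[a\succ_vX']\big]$.

If $K\le29$, this is at most $(2.64/K+0.1191)W+2\xi$, which implies (10).

If $K\ge30$, then $x=b/K$ lies in $[0.64,0.674]$, and $K-b\ge10$. By (8), (9) and the induction hypothesis, the left side of (10) is at most
$$\frac WK\Big(\frac{2.64}x+\frac{6.19\cdot0.1191}{1-x}\Big)+2\xi+2(K-b)\xi .$$
The expression in parentheses is convex in $x$ and is less than $6.18$ at both endpoints. This proves (10).

For $w=1$ and $K=k$, the right side of (10) equals $6.2/k$.

**Resources.** To estimate $g(r_v(a;p))$ without bias, compare $a$ with $N$ fresh samples from $p$ and apply $h$ to the count. To estimate $f(t_v(X;p))$ without bias, find $v$'s favorite in $X$ and compare it with $N$ fresh samples. Each estimate costs at most $101b$ comparisons.

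The current weight $w$ is a product of one factor $f$ from each earlier stage, and the values of $b$ sum to $k$. Multiplying independent estimates therefore gives, for each quantity we need, an unbiased estimator with values in $[0,2]$ that asks one user at most $101k$ comparisons.

There are at most $k$ stages and polynomially many quantities to estimate. By Hoeffding's inequality, $\mathrm{poly}(m,\log(1/\delta))$ fresh users make all estimates accurate with probability at least $1-\delta/2$. The total failure probability is at most $\delta$, and the running time is polynomial.

**Rankings.** As in [1], concatenate committees with $1,2,4,\dots$ seats, up to $k$, dividing the failure probability among them. Delete repetitions and append the missing candidates. Every prefix of length $j\le k$ contains one of these committees with more than $j/4$ seats. This gives the factor $4\cdot6.2=24.8$. ∎
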